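\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\numberwithin{equation}{section}

\title{Self-dual conformal structures and a master heavenly system.\\ Eigenfunctions as coordinates beyond Einstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konopelchenko, Schief and Szereszewski proved that the self-dual Einstein vacuum equations become the general heavenly equation when four eigenfunctions are used as coordinates. We extend this theorem to all self-dual conformal structures. The four spectral parameters are replaced by functions, and their cross-ratio becomes a field. The outcome is a master heavenly system which is symmetric in the four coordinates and is equivalent to three equations of second order with a common scalar principal part. A second form of the system is compatible with Riemannian signature. It describes every smooth self-dual Riemannian conformal structure locally by one complex and one real function, and leads to a locally well-posed Dirichlet problem. The underlying normal form holds in any dimension. In three dimensions, it yields a single equation of fourth order which extends the dispersionless Hirota equation and governs all Lorentzian and complex Einstein-Weyl geometries.
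\end{abstract}

\section{Introduction}

The self-dual Einstein vacuum equations admit several scalar formulations, among them Pleba\'nski's heavenly equations \cite{Plebanski} and the general heavenly equation \cite{Schief,DF}
\begin{equation}\label{GH}
 c_1\Theta_{12}\Theta_{34}+c_2\Theta_{23}\Theta_{14}+c_3\Theta_{31}\Theta_{24}=0,\qquad c_1+c_2+c_3=0,
\end{equation}
where $\Theta_{ik}=\Theta_{y^iy^k}$ and the $c_j$ are constants. Konopelchenko, Schief and Szereszewski \cite{KSS} explained the special status of \eqref{GH}. It is obtained from any Mason-Newman Lax pair \cite{MN} by taking four eigenfunctions for distinct spectral parameters as coordinates. Their argument requires vector fields which are divergence free and contain no derivative with respect to the spectral parameter.

The first requirement has since been removed. Kry\'nski and Sergyeyev \cite{KS} found a two-component extension of \eqref{GH} which governs hyper-Hermitian structures of neutral signature. Panasyuk and Szereszewski \cite{PS} placed the construction in the framework of Nijenhuis operators, allowing for parameters which depend on their own coordinates (see also \cite{KP,Krynski,PS2}). All of these Lax pairs are free of spectral derivatives, so that the geometry remains hyper-Hermitian \cite{Dunajski}. Ricci-flat and hyper-Hermitian structures depend on two and four functions of three variables respectively, whereas the general self-dual conformal structure depends on six \cite{DFK}.

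For the full class, Dunajski, Ferapontov and Kruglikov \cite{DFK} established a master system of a different kind, whose Lax pair goes back to \cite{BDM}. It is modelled on the second heavenly equation and has recently been applied to Einstein metrics with cosmological constant by Dunajski and Moy \cite{DM}. Being adapted to a single foliation by null surfaces, it is suited to complex metrics and neutral signature rather than Riemannian signature.

Here, we remove both requirements of \cite{KSS}. Constant parameters are replaced by what we call spectral functions. These are the hypersurfaces in twistor space, a classical notion (cf.\ \cite{CK}). Three of them describe an isoclinic three-web in the sense of Akivis \cite{AG}. Our observation is that the cross-ratio of four of them determines the spectral derivative in the Lax pair and obeys a simple equation of its own. Section 3 contains the resulting normal form in arbitrary dimension. The main theorem is proven in Section 4. It states that any four eigenfunctions turn the conformal self-duality equations into an explicit extension of \eqref{GH}, and that every non-degenerate solution of this extension is self-dual. In Section 5, the system is brought into determined form and the equations for the two smaller classes are recovered. Section 6 deals with Riemannian signature and the Dirichlet problem. In Section 7, the link \cite{DK} between the dispersionless Hirota equation and special Einstein-Weyl geometries is extended to all Lorentzian and complex Einstein-Weyl geometries.

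\section{The equations governing self-dual conformal structures}

We work locally. Except in Sections 6.1 and 6.2, all objects are either holomorphic or real and smooth. On a manifold $M$ of dimension $n$, consider
\begin{equation}\label{lax}
 X_a=Y_a(\lambda)+\mu_a(\lambda)\del_\lambda,\qquad a=1,\ldots,k,
\end{equation}
where the $Y_a$ are vector fields on $M$ which are linear in $\lambda$, and the $\mu_a$ are polynomials in $\lambda$ of degree at most three with coefficients depending on the point of $M$. We assume that the $Y_a(\lambda)$ span a $k$-plane $\Pi_\lambda$ for every $\lambda$, with $\Pi_\infty$ spanned by their leading coefficients. We call \eqref{lax} a {\em Lax system} if the span of the $X_a$ is closed under commutators. This form is preserved by invertible $\lambda$-independent linear combinations of the $X_a$. Up to a common factor of the $X_a$, it is also preserved by fractional linear transformations of $\lambda$ whose coefficients are functions on $M$.

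The following two standard results are used.

\medskip\noindent
{\bf (SD)} Let $n=4$, $k=2$ and $Y_a=\lambda B_a-C_a$, where $B_1,B_2,C_1,C_2$ is a frame. The $\Pi_\lambda$ form one of the two families of totally null planes of the conformal structure with inverse metric $B_1C_2-B_2C_1$ (symmetric products). This structure is called {\em self-dual} if the half of the Weyl tensor associated with that family vanishes. This happens if and only if there exist $\mu_1,\mu_2$ for which \eqref{lax} is a Lax system \cite{Penrose,DFK,CK}. The same criterion holds for Riemannian metrics, in which case the frame is complex-valued \cite{AHS}.

\medskip\noindent
{\bf (EW)} Let $n=3$, $k=2$ and let the coefficients of $Y_1,Y_2$ span the tangent space. The $\Pi_\lambda$ are the null planes of a conformal structure. Any $\mu_1,\mu_2$ for which \eqref{lax} is a Lax system define a compatible Einstein-Weyl connection, and every Lorentzian or complex Einstein-Weyl structure arises in this way \cite{Hitchin,DMT}.

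\medskip
A function $\ell$ on $M$ is a {\em spectral function} if the $X_a$ are tangent to its graph $\lambda=\ell$. An {\em eigenfunction} for $\ell$ is a function $\phi$ annihilated by $\Pi_\ell$. Thus,
\begin{equation}\label{eig}
 Y_a(\ell)\ell=\mu_a(\ell),\qquad Y_a(\ell)\phi=0.
\end{equation}
If $\mu_a=0$ then constants are spectral functions and we retrieve the eigenfunctions of \cite{KSS}.

Such functions always exist. By the Frobenius theorem, a Lax system has a first integral $F$ near any point $(x_0,\lambda_0)$ with $F_\lambda\neq0$, and $F(x,\ell)=F(x_0,\lambda_0)$ defines a spectral function. Given a covector $e$ at $x_0$ which annihilates $\Pi_{\lambda_0}$, there is also a first integral $G$ with $dG=e$ at $(x_0,\lambda_0)$. Then $\phi=G(x,\ell(x))$ is an eigenfunction with $d\phi=e$ at $x_0$. On replacing $F$ by $F+\mathrm{const}\cdot G$, we may change $d\ell(x_0)$ by any multiple of $e$.

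In case (SD), the annihilator of $\Pi_\lambda$ is spanned by $e^a(\lambda)=\beta^a+\lambda\gamma^a$, where $(\beta^a,\gamma^a)$ is dual to $(B_a,C_a)$. For distinct $\lambda_i$, the covectors $e^1(\lambda_1),e^2(\lambda_2),e^1(\lambda_3),e^2(\lambda_4)$ are independent. Hence, every self-dual conformal structure has four eigenfunctions for distinct spectral functions which may serve as coordinates. Moreover, modulo $\Pi_\ell$, any function $\ell$ satisfies
\[
 [Y_1(\ell),Y_2(\ell)]\equiv\big(Y_1(\ell)\ell-\mu_1(\ell)\big)B_2-\big(Y_2(\ell)\ell-\mu_2(\ell)\big)B_1 .
\]
In this case, $\ell$ is therefore a spectral function if and only if $\Pi_\ell$ is involutive.

\section{Four spectral functions. A normal form}

Four pointwise distinct spectral functions may be normalised to
\begin{equation}\label{norm}
 (\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(0,\infty,1,t),\qquad t\neq0,1,
\end{equation}
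so that $t$ is their cross-ratio. We introduce
\begin{equation}\label{logs}
 \rho=\log t,\qquad s=\log(t-1),\qquad r=s-\rho,
\end{equation}
each defined up to an additive constant. These obey $ds=t\,dr$ and $d\rho=(t-1)dr$. In this section, there is no summation over repeated indices and each $\sigma_a$ denotes either $1$ or $t$.

\begin{theorem}\label{normal}
{\rm(i)} Consider a Lax system with spectral functions \eqref{norm} and eigenfunctions $u^1,\ldots,u^k$ for $\sigma_1,\ldots,\sigma_k$ such that $\det(Y_a(0)u^b)\neq0$. Then its generators may be chosen as
\begin{equation}\label{X}
 X_a=\lambda B_a-\sigma_aA_a+\lambda(\lambda-1)m_a\del_\lambda,\qquad m_a=B_as-\sigma_aA_ar,
\end{equation}
where the vector fields $A_a,B_a$ on $M$ satisfy
\begin{equation}\label{dual}
 A_au^b=B_au^b=\delta_a^b .
\end{equation}
{\rm(ii)} For any $A_a,B_a,u^a,t$ subject to \eqref{dual}, put $\kappa_{ab}=\sigma_bm_a-B_a\sigma_b$ and
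\begin{equation}\label{R}
 R_{ab}=\sigma_b[A_b,B_a]-\sigma_a[A_a,B_b]-\kappa_{ab}(B_b-A_b)+\kappa_{ba}(B_a-A_a).
\end{equation}
The span of the vector fields \eqref{X} is closed under commutators if and only if
\begin{equation}\label{sys}
 [A_a,A_b]=[B_a,B_b]=0,\qquad R_{ab}=0,\qquad B_a(\sigma_bA_br)=B_b(\sigma_aA_ar).
\end{equation}
\end{theorem}

\begin{proof}
(i) The function $Y_au^b$ is linear in $\lambda$ and vanishes at $\lambda=\sigma_b$. It therefore equals $(\lambda-\sigma_b)N_a^b$, and the matrix $N$ is invertible by assumption. A linear combination of the $X_a$ achieves $N_a^b=\delta_a^b$, and writing $Y_a=\lambda B_a-\sigma_aA_a$ gives \eqref{dual}. Tangency to $\lambda=0,1,\infty$ means that $\mu_a(0)=\mu_a(1)=0$ and that $\mu_a$ has no cubic term. Hence, $\mu_a=\lambda(\lambda-1)m_a$. Tangency to $\lambda=t$ reads
\begin{equation}\label{m}
 t(t-1)m_a=tB_at-\sigma_aA_at,
\end{equation}
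which is the stated value of $m_a$.

(ii) By \eqref{m}, for both possible values of $\sigma_b$,
\begin{equation}\label{gamma}
 X_a(\lambda-\sigma_b)=(\lambda-\sigma_b)\gamma_{ab},\qquad
 \gamma_{ab}=m_a\lambda-\frac{\sigma_a}{\sigma_b}A_a\sigma_b,\qquad \gamma_{ab}|_{\lambda=1}=\kappa_{ab}.
\end{equation}
Since $X_au^c=(\lambda-\sigma_c)\delta_a^c$, the vector field
\[
 S_{ab}=[X_a,X_b]-\gamma_{ab}X_b+\gamma_{ba}X_a
\]
annihilates all $u^c$. For $\lambda\neq1,t$, the only combination of the $X_c$ with this property is zero. As $S_{ab}$ is polynomial in $\lambda$, closure is equivalent to $S_{ab}=0$. The part of $S_{ab}$ tangent to $M$ is
\begin{equation}\label{hor}
 \begin{split}
 &[Y_a,Y_b]+\lambda(\lambda-1)(m_aB_b-m_bB_a)-\gamma_{ab}Y_b+\gamma_{ba}Y_a\\
 &\qquad=\lambda^2[B_a,B_b]+\lambda R_{ab}+\sigma_a\sigma_b[A_a,A_b].
 \end{split}
\end{equation}
Here, the terms linear in $\lambda$ have been collected by means of the two expressions for $\kappa_{ab}$. Thus, this part vanishes exactly when the vector equations in \eqref{sys} hold. The remaining component is
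\[
 S_{ab}\lambda=\lambda(\lambda-1)E_{ab},\qquad E_{ab}=X_am_b-X_bm_a-\gamma_{ab}m_b+\gamma_{ba}m_a,
\]
and $E_{ab}$ is linear in $\lambda$ with leading coefficient $B_am_b-B_bm_a$. Now, $S_{ab}$ is tangent to $\lambda=t$ because the $X_a$ are. If \eqref{hor} vanishes, it follows that $E_{ab}=0$ at $\lambda=t$, and hence $E_{ab}=(\lambda-t)(B_am_b-B_bm_a)$. Insertion of $m_a$ from \eqref{X} and use of $[B_a,B_b]=0$ give the last equation in \eqref{sys}.
\end{proof}

Note that $R_{ab}u^c=0$ holds identically by \eqref{dual}. For $k=2$, we always choose $\sigma_1=1$, $\sigma_2=t$ and write $R=R_{12}$. In this case,
\begin{equation}\label{kappa}
 (t-1)\kappa_{12}=(B_1-A_1)t,\qquad (t-1)\kappa_{21}=(B_2-A_2)t,
\end{equation}
and the last equation in \eqref{sys} becomes
\begin{equation}\label{scalar}
 B_1A_2s=B_2A_1r .
\end{equation}

\section{The master heavenly system}

Let $y^1,\ldots,y^4$ be coordinates, $\del_i=\del/\del y^i$ and $f_i=\del_if$. With six functions $h_{ik}=h_{ki}$, $i\neq k$, we associate the one-forms $\eta_i=\sum_{k\neq i}h_{ik}dy^k$ and
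\begin{equation}\label{D}
 \begin{aligned}
 \pi_1&=h_{12}h_{34},\qquad&D_1&=h_{12}\del_3\del_4+h_{34}\del_1\del_2,\\
 \pi_2&=h_{23}h_{14},&D_2&=h_{23}\del_1\del_4+h_{14}\del_2\del_3,\\
 \pi_3&=h_{31}h_{24},&D_3&=h_{31}\del_2\del_4+h_{24}\del_3\del_1 .
 \end{aligned}
\end{equation}
The indices on $h$, $\pi$, $c$, $\lambda$ and $m$ are labels rather than derivatives. We say that $h$ is {\em non-degenerate} if $\pi_1,\pi_2,\pi_3$ are nowhere all equal. Given four spectral functions, we set
\begin{equation}\label{c}
 \begin{gathered}
 c_1=(\lambda_1-\lambda_2)(\lambda_3-\lambda_4),\qquad c_2=(\lambda_2-\lambda_3)(\lambda_1-\lambda_4),\\
 c_3=(\lambda_3-\lambda_1)(\lambda_2-\lambda_4).
 \end{gathered}
\end{equation}
Only the ratios of the $c_j$ matter, and \eqref{norm} corresponds to $(c_1,c_2,c_3)=(t-1,-t,1)$. Our main result is the following.

\begin{theorem}\label{main}
Let $y^1,\ldots,y^4$ be functionally independent eigenfunctions of any self-dual conformal structure for pointwise distinct spectral functions $\lambda_1,\ldots,\lambda_4$. Then there is a non-degenerate $h$, unique up to a common factor, such that the inverse metric is proportional to the symbol of
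\begin{equation}\label{box}
 \Box=c_1D_1+c_2D_2+c_3D_3
\end{equation}
and the following master heavenly system holds:
\begin{gather}
 c_1h_{12}h_{34}+c_2h_{23}h_{14}+c_3h_{31}h_{24}=0,\qquad c_1+c_2+c_3=0,\label{M1}\\
 \eta_i\wedge d\eta_i\wedge dy^i=0,\qquad i=1,\ldots,4,\label{M2}\\
 D_1\log\frac{c_2}{c_3}+D_2\log\frac{c_3}{c_1}+D_3\log\frac{c_1}{c_2}=0.\label{M3}
\end{gather}
Conversely, for any solution of \eqref{M1}--\eqref{M3} with non-degenerate $h$ and $c_1c_2c_3\neq0$, the symbol of \eqref{box} defines a self-dual conformal structure of which the $y^i$ are eigenfunctions.
\end{theorem}

\begin{remark}
If the $c_j$ are constant and $h_{ik}=\Theta_{ik}$ then \eqref{M2} and \eqref{M3} are identities, while \eqref{M1} is the general heavenly equation. The theorem of \cite{KSS} says that this specialisation may be achieved for divergence-free Lax pairs. Equation \eqref{M3} is also an identity if each $\lambda_i$ depends on $y^i$ only, which accounts for the variable-coefficient version of \eqref{GH} in \cite{PS}. By the converse statement, the class of conformal structures in Theorem \ref{main} cannot be enlarged.
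\end{remark}

\begin{proof}
The system is invariant under rescalings of $h$ and of $(c_1,c_2,c_3)$ by functions. It is also invariant under permutations of the coordinates, since these permute the triples $(c_j,\pi_j,D_j)$ up to a common sign of the $c_j$.

Suppose first that a self-dual structure is given, and choose $\lambda$ so that the $\lambda_i$ are finite. Then $Y_ay^i=(\lambda-\lambda_i)B_ay^i$, where $B_a$ is the leading coefficient of $Y_a$, and the matrix $(B_ay^i)$ has rank two. After relabelling, its minor for $i=3,4$ does not vanish. We may therefore pass to the normalisation \eqref{norm} and apply Theorem \ref{normal}(i) with $u^1=y^3$, $u^2=y^4$. Since $A_ay^1=B_ay^2=0$, the vector fields in \eqref{X} are of the form
\begin{equation}\label{AB}
 A_1=\del_3-h_{13}\del_2,\quad A_2=\del_4-h_{14}\del_2,\quad
 B_1=\del_3-h_{23}\del_1,\quad B_2=\del_4-h_{24}\del_1 .
\end{equation}
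This defines four entries of $h$. We put $h_{12}=1$ and define $h_{34}$ by \eqref{M1}, that is,
\begin{equation}\label{h34}
 (t-1)h_{34}=t\pi_2-\pi_3 .
\end{equation}
Conversely, a non-degenerate $h$ has a non-zero entry. Any solution of \eqref{M1} may thus be relabelled and scaled so that $h_{12}=1$ and $(c_1,c_2,c_3)=(t-1,-t,1)$, and we then define $A_a,B_a$ by \eqref{AB}.

In both cases,
\begin{equation}\label{diff}
 B_1-A_1=h_{13}\del_2-h_{23}\del_1,\qquad B_2-A_2=h_{14}\del_2-h_{24}\del_1,
\end{equation}
so that \eqref{AB} is a frame if and only if
\[
 \Delta=h_{13}h_{24}-h_{14}h_{23}=\pi_3-\pi_2\neq0 .
\]
By \eqref{h34}, this is equivalent to non-degeneracy. The inverse metric $tB_1A_2-B_2A_1$ provided by (SD) is the symbol of \eqref{box}, again by \eqref{h34}. This also shows that $h$ is unique up to a factor. It remains to prove that \eqref{M2}, \eqref{M3} are equivalent to \eqref{sys}.

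The plane $\Pi_{\lambda_i}$ is the common kernel of $dy^i$ and $\eta_i$. For $i=1,2$, this is immediate from \eqref{AB}. For $i=3,4$, it follows from \eqref{diff} and
\[
 \eta_3(B_2-tA_2)=-\eta_4(tB_1-A_1)=t\pi_2-\pi_3-(t-1)h_{34}=0 .
\]
Thus, \eqref{M2} states that these four planes are involutive. For $i=1,2$, this means $[A_1,A_2]=0$ and $[B_1,B_2]=0$, because the commutators annihilate $y^3$ and $y^4$. Assume these two relations. For $\sigma=1,t$, the $X_a$ are tangent to $\lambda=\sigma$, so that \eqref{hor} yields
\[
 [Y_1(\sigma),Y_2(\sigma)]\equiv\sigma R\pmod{\Pi_\sigma}.
\]
As $Ry^3=Ry^4=0$, the conditions \eqref{M2} for $i=3,4$ read $\eta_3(R)=\eta_4(R)=0$. This is a homogeneous linear system for $Ry^1,Ry^2$ with determinant $\Delta$, and is therefore equivalent to $R=0$. For later use, we evaluate \eqref{R} by means of \eqref{kappa} and \eqref{diff}:
\begin{equation}\label{Rcomp}
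 Ry^1=A_1h_{24}-tA_2h_{23}+\frac{\Delta t_2}{t-1},\qquad
 Ry^2=tB_1h_{14}-B_2h_{13}-\frac{\Delta t_1}{t-1}.
\end{equation}

Finally, we turn to \eqref{scalar}. Expansion and use of $s_2=tr_2$ give
\[
 B_1A_2s-B_2A_1r=\rho_{34}-D_2s+D_3r+\pi_2s_{12}-\pi_3r_{12}-r_2(tB_1h_{14}-B_2h_{13}).
\]
From $s_{12}=tr_{12}+t_1r_2$, $\rho_{12}=(t-1)r_{12}+t_1r_2$ and \eqref{h34}, we obtain
\[
 \pi_2s_{12}-\pi_3r_{12}=h_{34}\rho_{12}+\frac{\Delta t_1r_2}{t-1}.
\]
Consequently,
\begin{equation}\label{key}
 B_1A_2s-B_2A_1r=D_1\rho-D_2s+D_3r-r_2\,Ry^2 .
\end{equation}
The three logarithms in \eqref{M3} are $\rho$, $-s$ and $r$ up to constants. Hence, if $R=0$ then \eqref{scalar} coincides with \eqref{M3}. Theorem \ref{normal} and (SD) now give both assertions.
\end{proof}

The proof also exhibits the Lax pair of the master heavenly system. It is given by \eqref{X} with $\sigma_1=1$, $\sigma_2=t$ and the vector fields \eqref{AB}.

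\section{Three equations of second order. Reductions}

Two of the conditions \eqref{M2} may be solved in terms of two further eigenfunctions. We retain the normalisation $h_{12}=1$, $(c_1,c_2,c_3)=(t-1,-t,1)$, with $h_{34}$ given by \eqref{h34}.

\begin{theorem}\label{three}
Every self-dual conformal structure is locally given by the symbol of \eqref{box} with
\begin{equation}\label{pq}
 h_{13}=\frac{p_3}{p_2},\quad h_{14}=\frac{p_4}{p_2},\quad h_{23}=\frac{q_3}{q_1},\quad h_{24}=\frac{q_4}{q_1},
\end{equation}
where $p$, $q$ and $t$ satisfy
\begin{equation}\label{det}
 \begin{split}
 (t-1)\Box p&=\Delta p_2t_1,\qquad (t-1)\Box q=\Delta q_1t_2,\\
 (t-1)\Box\rho&=t\,(h_{13}\rho_2\rho_4+h_{24}\rho_1\rho_3-h_{23}\rho_1\rho_4-h_{14}\rho_2\rho_3).
 \end{split}
\end{equation}
Conversely, any solution with $t(t-1)p_2q_1\Delta\neq0$ defines a self-dual conformal structure.
\end{theorem}

\begin{proof}
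The fields $A_1,A_2$ commute if and only if they have a common first integral $p$ with $p_2\neq0$. This gives the first two relations in \eqref{pq}, and $B_1,B_2$ give the other two. Differentiation of \eqref{pq} shows that
\[
 \Box p=p_2(tB_1h_{14}-B_2h_{13}),\qquad \Box q=q_1(tA_2h_{23}-A_1h_{24}).
\]
By \eqref{Rcomp}, the first line of \eqref{det} is $R=0$. The second line is \eqref{M3} after insertion of
\[
 r_{ik}=\frac{\rho_{ik}}{t-1}-\frac{t\rho_i\rho_k}{(t-1)^2},\qquad
 s_{ik}=\frac{t\rho_{ik}}{t-1}-\frac{t\rho_i\rho_k}{(t-1)^2}.\qedhere
\]
\end{proof}

The coefficients of $\Box$ involve derivatives of at most first order. Thus, \eqref{det} is a determined quasilinear system with scalar principal part. Its analytic solutions depend on six functions of three variables by the Cauchy-Kovalevskaya theorem, in agreement with the count in \cite{DFK}.

If $t$ is constant then $m_a=0$ and \eqref{det} reduces to $\Box p=\Box q=0$. This is the hyper-Hermitian case \cite{Dunajski}, to which the system of \cite{KS} applies. If, in addition, $p=\Theta_1$ and $q=\Theta_2$ then
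\[
 \Box p=\del_1K,\qquad\Box q=\del_2K,\qquad K=(t-1)\Theta_{34}-\frac{t\Theta_{23}\Theta_{14}-\Theta_{31}\Theta_{24}}{\Theta_{12}} .
\]
Hence, $K$ depends on $y^3,y^4$ only. It is removed by adding a function of $y^3,y^4$ to $\Theta$, and $K=0$ is \eqref{GH}. The three levels are collected in the following table.

\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Constraint on \eqref{det}&Conformal structures&Functions of three variables\\ \hline\hline
none&all self-dual&6\\ \hline
$t=\mathrm{const}$&hyper-Hermitian&4\\ \hline
$t=\mathrm{const}$, $p_2=q_1$&self-dual Ricci-flat&2\\ \hline
\end{tabular}
\end{center}

\section{Two complete sets of eigenfunctions. Riemannian signature}

We return to Theorem \ref{normal} and assume that $n=2k$ and that the $A_a,B_a$ form a frame. As coordinates, we now take $k$ eigenfunctions $z^j$ for $\lambda=0$ and $k$ eigenfunctions $\tilde z^j$ for $\lambda=\infty$. For $k=2$, these may be chosen as $(y^1,p)$ and $(y^2,q)$. Write $d=\del+\db$ for the corresponding splitting into the $dz^j$ and $d\tilde z^j$ parts. Then \eqref{dual} says that $(B_a,A_a)$ is the frame dual to $(\del u^a,\db u^a)$. We define
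\[
 L_{ab}f=\sigma_b\,\del\db f(B_a,A_b)-\sigma_a\,\del\db f(B_b,A_a).
\]

\begin{theorem}\label{herm}
Let $u^a$ and $t\neq0,1$ be functions such that $(\del u^a,\db u^a)$ is a coframe, with dual frame $(B_a,A_a)$. Then \eqref{X} is a Lax system if and only if
\begin{equation}\label{L}
 L_{ab}u^c=\kappa_{ba}\delta_a^c-\kappa_{ab}\delta_b^c,\qquad L_{ab}\rho=0 .
\end{equation}
\end{theorem}

\begin{proof}
The commutator $[A_a,A_b]$ annihilates the $z^j$ and the $u^c$ and hence vanishes. The same argument applies to $[B_a,B_b]$. From $\del\db f(B_a,A_b)=B_aA_bf-\db f([B_a,A_b])$, we obtain
\begin{equation}\label{id}
 \db f(R_{ab})=L_{ab}f-\sigma_bB_aA_bf+\sigma_aB_bA_af+\kappa_{ab}A_bf-\kappa_{ba}A_af .
\end{equation}
Since $R_{ab}u^c=0$, the vector $R_{ab}$ vanishes if and only if all $\db u^c(R_{ab})$ do. With $f=u^c$ in \eqref{id}, this is the first set of equations in \eqref{L}. Assume that it holds and put $f=r$. Using $\kappa_{ab}+B_a\sigma_b=\sigma_bm_a$ and \eqref{X}, we find
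\[
 B_a(\sigma_bA_br)-B_b(\sigma_aA_ar)=L_{ab}r+\sigma_b(B_as)(A_br)-\sigma_a(B_bs)(A_ar)=\frac{L_{ab}\rho}{t-1},
\]
where the last step follows from $\del\db\rho=(t-1)(\del\db r+\del s\wedge\db r)$.
\end{proof}

For $k>2$, Theorem \ref{herm} applies in particular to the Lax systems of complexified quaternionic manifolds \cite{Salamon}. The required eigenfunctions $u^a$ exist by the argument in Section 2.

\subsection{Riemannian metrics}

The proofs of Theorems \ref{normal} and \ref{herm} consist of identities between polynomials in $\lambda$. They remain valid for complex-valued functions and vector fields on a real manifold, with $\tilde z^j=\bar z^j$. In the following theorem, $W^+$ refers to the orientation of the complex coordinates, subscripts $j$ and $\bar k$ on functions denote derivatives with respect to $z^j$ and $\bar z^k$, and repeated indices are summed.

\begin{theorem}\label{riem}
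Near any point, a smooth Riemannian conformal structure with $W^+=0$ is represented in suitable complex coordinates $z^1,z^2$ by the Hermitian metric
\begin{equation}\label{g}
 g=e^{-\rho}|\del u|^2+|\del\bar u|^2,\qquad \del u\wedge\del\bar u\neq0,
\end{equation}
where the complex function $u$ and the real function $\rho$ satisfy
\begin{equation}\label{ell}
 g^{j\bar k}\rho_{j\bar k}=0,\qquad
 (1+e^\rho)\,g^{j\bar k}u_{j\bar k}=g^{j\bar k}\big(u_j\rho_{\bar k}-e^\rho\rho_ju_{\bar k}\big).
\end{equation}
Conversely, for any smooth solution of \eqref{ell}, the metric \eqref{g} has $W^+=0$.
\end{theorem}

\begin{proof}
By \cite{AHS}, the twistor space is a complex manifold, and complex surfaces transversal to its fibres are graphs of integrable orthogonal complex structures. Choose two such structures $I,J$ with $J\neq\pm I$ near the given point. The $(0,1)$-spaces of $I,-I,J,-J$ are distinct involutive planes in the family $\Pi_\lambda$. By Section 2, they define spectral functions, which we normalise as in \eqref{norm}.

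Complex conjugation acts on $\lambda$ as an antiholomorphic involution. It has no fixed point, since a definite metric has no real null planes, and it interchanges $0$ with $\infty$ and $1$ with $t$. It is therefore $\lambda\mapsto t/\bar\lambda$ with $t<0$, and we may write $t=-e^\rho$ with $\rho$ real.

Let $z^1,z^2$ be $I$-holomorphic coordinates and let $u$ be a $J$-holomorphic function with $du\neq0$. Then $u^1=u$ and $u^2=\bar u$ are eigenfunctions for $1$ and $t$. Suppose that $\det(Y_a(0)u^b)=0$ at some point. Then a non-zero combination $Y(\lambda)$ of $Y_1,Y_2$ satisfies $Y(0)u=Y(0)\bar u=0$ there. Since also $Y(1)u=Y(t)\bar u=0$, the covectors $du,d\bar u$ annihilate the totally null plane swept out by $Y(\lambda)$. The annihilator of this plane is totally null, so that $g^{-1}(du,d\bar u)=0$. This contradicts definiteness. Hence, Theorems \ref{normal} and \ref{herm} apply and $\del u\wedge\del\bar u\neq0$.

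For any $u$ with this last property, the dual frame satisfies $A_1=\bar B_2$ and $A_2=\bar B_1$. Thus,
\[
 -(tB_1A_2-B_2A_1)=e^\rho B_1\bar B_1+B_2\bar B_2,
\]
which is the inverse of \eqref{g}, and $L_{12}f=-g^{j\bar k}f_{j\bar k}$. By \eqref{kappa}, the equation for $u^1$ in \eqref{L} reads
\[
 (1+e^\rho)\,g^{j\bar k}u_{j\bar k}=e^\rho(\bar B_1\rho-B_2\rho),
\]
and that for $u^2$ is its complex conjugate. Since $g^{j\bar k}u_j\rho_{\bar k}=e^\rho\bar B_1\rho$ and $g^{j\bar k}\rho_ju_{\bar k}=B_2\rho$, the systems \eqref{L} and \eqref{ell} coincide. The converse follows from Theorem \ref{herm} and (SD), as $\Pi_0$ is the $(0,1)$-space of the coordinates $z^j$.
\end{proof}

\begin{remark}
The function $\rho$ measures the angle between $I$ and $J$. Elliptic identities and a maximum principle for this angle are known in bihermitian geometry \cite{AMP,AGG}, and the condition $W^+=0$ for a Hermitian metric was analysed by Boyer \cite{Boyer}. The point of Theorem \ref{riem} is that the angle and a single $J$-holomorphic function determine the conformal structure and obey a closed system with scalar principal part.
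\end{remark}

\subsection{The Dirichlet problem}

Any constant $\rho_0$ and any real-linear function $u_0$ with $\del u_0\wedge\del\bar u_0\neq0$ solve \eqref{ell} and give a flat metric. An example is $u_0=z^1+\bar z^2$.

\begin{theorem}
Let $\Omega\subset\mathbb C^2$ be a bounded domain with smooth boundary and let $0<\alpha<1$. There are neighbourhoods $U$ of $(u_0,\rho_0)$ in $C^{2,\alpha}(\bar\Omega)$ and $V$ of its boundary values in $C^{2,\alpha}(\del\Omega)$ such that each element of $V$ is attained by exactly one solution of \eqref{ell} in $U$. This solution is smooth in $\Omega$ and defines a metric with $W^+=0$. Every germ of a smooth Riemannian conformal structure with $W^+=0$ is obtained in this way on the unit ball, for a suitable $(u_0,\rho_0)$.
\end{theorem}

\begin{proof}
Consider the smooth map which sends $(u,\rho)\in C^{2,\alpha}(\bar\Omega)$ near $(u_0,\rho_0)$ to the residuals of \eqref{ell} in $C^\alpha(\bar\Omega)$ together with the boundary values. Let $P$ be the operator $g^{j\bar k}\del_j\del_{\bar k}$ of the flat solution, which is elliptic with real constant coefficients. Since $d\rho_0$ and the second derivatives of $u_0$ vanish, the linearised residuals are
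\[
 P\dot\rho,\qquad (1+e^{\rho_0})P\dot u+Q\dot\rho,
\]
where $Q$ is of first order. This system is triangular, so that its Dirichlet problem is uniquely solvable in H\"older spaces \cite[Theorem 6.14]{GT}. The inverse function theorem provides $U$ and $V$. The coefficients and right-hand sides of \eqref{ell} involve only first derivatives of the unknowns. Repeated use of interior regularity \cite[Theorem 6.17]{GT} therefore gives smoothness.

Finally, represent a given germ by a solution near $z=0$, as in Theorem \ref{riem}. The pair $\big(\epsilon^{-1}(u(\epsilon z)-u(0)),\rho(\epsilon z)\big)$ is again a solution and represents the same germ up to dilation. As $\epsilon\to0$, it converges in $C^{2,\alpha}$ on the unit ball to a flat solution $(u_0,\rho_0)$. Its boundary values thus lie in $V$, and the pair itself in $U$, for small $\epsilon$.
\end{proof}

\section{A master Hirota equation. Einstein-Weyl geometry}

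In three dimensions, Theorem \ref{normal} leads to a scalar equation. Subscripts on functions now refer to coordinates $x^1,x^2,x^3$, and the $c_j$ are again given by \eqref{c}.

\begin{theorem}\label{EW}
Let $x^1,x^2,x^3,w$ be eigenfunctions with non-vanishing differentials of a Lorentzian or complex Einstein-Weyl structure for pointwise distinct spectral functions $\lambda_1,\ldots,\lambda_4$. Then the $x^i$ are coordinates, $w_1w_2w_3\neq0$, the inverse metric is proportional to
\begin{equation}\label{g3}
 c_1w_3\del_1\del_2+c_2w_1\del_2\del_3+c_3w_2\del_3\del_1,
\end{equation}
and
\begin{gather}
 c_1w_3w_{12}+c_2w_1w_{23}+c_3w_2w_{31}=0,\qquad c_1+c_2+c_3=0,\label{H1}\\
 w_3\del_1\del_2\log\frac{c_2}{c_3}+w_1\del_2\del_3\log\frac{c_3}{c_1}+w_2\del_3\del_1\log\frac{c_1}{c_2}=0.\label{H2}
\end{gather}
Conversely, every solution with $c_1c_2c_3w_1w_2w_3\neq0$ defines an Einstein-Weyl structure. Moreover, near any point, the fourth spectral function and $w$ may be chosen so that, up to a non-vanishing common factor,
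\begin{equation}\label{cw}
 c_1=w_1w_{23}-w_2w_{31},\quad c_2=w_2w_{31}-w_3w_{12},\quad c_3=w_3w_{12}-w_1w_{23}.
\end{equation}
Thus, every such structure is locally governed by the single fourth-order equation \eqref{H2}, \eqref{cw} for $w$.
\end{theorem}

\begin{proof}
The annihilators of the planes $\Pi_\lambda$ form a non-degenerate conic. Hence, any three of the four differentials are independent. Theorem \ref{normal}(i) applies with $u^1=x^3$, $u^2=w$, and $A_ax^1=B_ax^2=0$ gives
\[
 A_1=\del_3-\frac{w_3}{w_2}\del_2,\quad A_2=\frac{1}{w_2}\del_2,\quad
 B_1=\del_3-\frac{w_3}{w_1}\del_1,\quad B_2=\frac{1}{w_1}\del_1 .
\]
Conversely, for any $w$ with $w_1w_2w_3\neq0$ and any $t\neq0,1$, these fields satisfy \eqref{dual} and define planes $\Pi_\lambda$ as required in (EW). Their annihilators are spanned by
\begin{equation}\label{e}
 e(\lambda)=\frac{t}{\lambda}w_1dx^1+w_2dx^2+\frac{t-1}{\lambda-1}w_3dx^3,
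\end{equation}
which is null for \eqref{g3}. The $A_a$ commute because they are coordinate vector fields for $(x^1,x^3,w)$, and the $B_a$ commute for the analogous reason.

Since $B_1-A_1=-w_3(B_2-A_2)$, the terms containing $\kappa_{12}$ and $\kappa_{21}$ in $R$ cancel by \eqref{kappa}. As $R$ annihilates $x^3$ and $w$, it is determined by
\[
 Rx^1=-tA_2\frac{w_3}{w_1}-A_1\frac1{w_1}=\frac{H}{w_1^2w_2},\qquad H=(t-1)w_3w_{12}-tw_1w_{23}+w_2w_{31}.
\]
Thus, $R=0$ is \eqref{H1}. Furthermore, expansion and use of $s_2=tr_2$ give
\[
 w_1w_2(B_1A_2s-B_2A_1r)=-(w_3\rho_{12}-w_1s_{23}+w_2r_{31})+\frac{r_2}{w_2}H,
\]
so that \eqref{scalar} becomes \eqref{H2}. The first two assertions now follow from Theorem \ref{normal} and (EW).

The linear equations \eqref{H1} determine the $c_j$ as in \eqref{cw} unless all three right-hand sides of \eqref{cw} vanish. The third of these is $w_1w_3\,\del_2\log(w_1/w_3)$. Let $x_0$ be the given point. By Section 2, for any constant $\epsilon$ there is a spectral function $\hat t$ with $\hat t=t$ and $d\hat t=dt+\epsilon\,dw$ at $x_0$. Let $\hat w$ be an associated eigenfunction with $d\hat w\neq0$. Since $d\hat w$ is proportional to $e(\hat t)$,
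\[
 \frac{\hat w_1}{\hat w_3}=\frac{w_1}{w_3}\,\frac{t(\hat t-1)}{\hat t(t-1)},\qquad\text{and hence}\qquad
 \del_2\log\frac{\hat w_1}{\hat w_3}=\del_2\log\frac{w_1}{w_3}+\frac{\epsilon w_2}{t(t-1)}\quad\text{at }x_0 .
\]
This is non-zero for all but one value of $\epsilon$, and we replace $(t,w)$ by $(\hat t,\hat w)$.
\end{proof}

\begin{remark}
For constant $c_j$, equation \eqref{H1} is the dispersionless Hirota equation, which describes the Einstein-Weyl structures of hyper-CR type \cite{DK}. Equation \eqref{H2} also holds identically for $(c_1,c_2,c_3)=(f^1-f^2,f^2-f^3,f^3-f^1)$ with $f^i=f^i(x^i)$, which gives the deformation of Kruglikov and Panasyuk \cite{KP}. The general Einstein-Weyl structure is known to be governed by the Manakov-Santini system \cite{DFK}. Theorem \ref{EW} shows that the Hirota equation itself has the same generality once its coefficients are allowed to vary according to \eqref{H2}.
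\end{remark}

\end{document}
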